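\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\mathcal{O}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\Var}{Var}

\title{Estimating Normalizing Constants for Log-Concave Distributions:\\
A Short Proof of the $d^{4/3}$ Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:\R^d\to\R$ be smooth and strongly convex with condition number $\kappa$.
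Ge, Lee and Lu proved that
$\tO\bigl((d^{4/3}\kappa+d^{7/6}\kappa^{7/6})/\ep^2\bigr)$ gradient queries
suffice to approximate $Z=\int e^{-f}$ with relative error $\ep$. We give a short
proof of this theorem, which also removes the second term. The proof includes the
whole analysis of the sampler, and its only outside inputs are the Poincar\'e
inequality and the stationary law of underdamped Langevin dynamics. We write
$\log Z$ as an integral of second moments, and estimate each second moment without
bias by a one-gradient Langevin scheme with a random step size. A single pathwise
inequality controls both the mixing and the discretization error of the scheme.
\end{abstract}

\section{Introduction}

A probability distribution $\rho(\mathrm dx)\propto e^{-f(x)}\ud x$ is usually
specified through $f$ alone, which leaves the normalizing constant
\[
  Z=\int_{\R^d}e^{-f(x)}\ud x
\]
unknown. This number is the evidence of a Bayesian model and the partition
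function of a physical system. We study how many queries to $\nabla f$ are needed
to approximate it when $f$ is $\mu$-strongly convex and $L$-smooth, with
$\kappa=L/\mu$.

The main theorem of Ge, Lee and Lu \cite[Theorem 1.1]{GLL20} gives three upper
bounds for relative error $\ep$ and success probability $3/4$:
\begin{equation}\label{e:gll}
  \tO\Bigl(\frac{d^2\kappa}{\ep^2}\max\bigl\{1,\sqrt{\kappa/d}\bigr\}\Bigr),\qquad
  \tO\Bigl(\frac{d^{3/2}\kappa^2}{\ep^2}\Bigr),\qquad
  \tO\Bigl(\frac{d^{4/3}\kappa+d^{7/6}\kappa^{7/6}}{\ep^2}\Bigr).
\end{equation}
We show that one algorithm, different from theirs, meets all three.

\begin{theorem}[Upper bound]\label{t:main}
Let $f:\R^d\to\R$ be $\mu$-strongly convex and $L$-smooth, and let $0<\ep<1$. With
probability greater than $3/4$, Algorithm~\ref{a:anneal} returns
$\widehat Z\in[(1-\ep)Z,(1+\ep)Z]$. On every run it uses
\[
  \cO\Bigl(\frac{d^{4/3}\kappa}{\ep^2}\log^3\frac{4d\kappa}{\ep}\Bigr)
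\]
queries to $\nabla f$ and vector operations in $\R^d$.
\end{theorem}

Theorem~\ref{t:main} follows from the next result by Taylor's theorem and
Chebyshev's inequality.

\begin{theorem}[Unbiased second moment]\label{t:moment}
Let $f:\R^d\to\R$ be $\mu$-strongly convex and $L$-smooth.
Algorithm~\ref{a:ml} returns a random number $R$ with
\[
  \E R=\E_\rho\norm{x}^2,\qquad \Var R\le C_0\,d/\mu^2,
\]
where $C_0$ is a universal constant. In expectation it uses
$\cO(d^{1/3}\kappa\log 2d)$ queries to $\nabla f$ and vector operations.
\end{theorem}

The proof of the last bound in \eqref{e:gll} has three substantial parts. Each is
removed or replaced here.
\begin{enumerate}
\item It estimates a product of expectations of exponential functions. This calls
for relative variance bounds, a truncation justified by log-Sobolev concentration,
and a preliminary sampling phase to find the truncation radii. We estimate a sum
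of expectations of $\norm{x}^2$ and need none of these steps.
\item It divides separate bias and variance budgets among the temperatures and the
levels of a multilevel estimator. We draw one unbiased estimate per temperature.
\item It imports the convergence proof of the randomized midpoint method
\cite{SL19}, which is the source of the exponent $1/3$. We prove what is needed in
about a page (Appendix~\ref{s:pf-uld}).
\end{enumerate}
The same argument gives the bound of \cite[Theorem 1.2]{GLL20} for Lipschitz
functions; see Remark~\ref{r:lip}. The lower bound in \cite{GLL20} is a separate
result, which we do not revisit.

\subsection{Notation and Assumptions}

We keep the standing assumptions of \cite{GLL20}. The function $f$ is twice
continuously differentiable with $\mu I\preceq\nabla^2f\preceq LI$, the constants
$0<\mu\le L$ are known, and the minimum has been moved to the origin, so that
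$f(0)=0$ and $\nabla f(0)=0$. The Euclidean norm is $\norm{\cdot}$, and
$\norm{U}_{L^p}=(\E\norm{U}^p)^{1/p}$ for a random vector $U$. Constants hidden in
$\cO(\cdot)$ are universal, and $\tO(\cdot)$ also hides logarithmic factors.
Drawing a standard Gaussian vector counts as a vector operation.

\subsection{Roadmap}

Section~\ref{s:related} discusses earlier work and the origin of each ingredient.
Section~\ref{s:anneal} reduces the problem to second moments, and
Section~\ref{s:ml} constructs their estimator. The proofs for these two sections
are in Appendices~\ref{s:pf-anneal} and~\ref{s:pf-ml}. Appendix~\ref{s:tools}
states the two textbook facts we use and proves some moment bounds.

\section{Related works}\label{s:related}

Annealing by a quadratic term was used for volume computation in \cite{CV18}, and
for strongly log-concave densities in \cite{BDM18,GLL20}. We use the same family
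of distributions. Integrating the derivative of $\log Z$ along such a family is
thermodynamic integration, or path sampling \cite{Kir35,GM98}. Rischard, Jacob and
Pillai \cite{RJP18} proposed combining it with unbiased Markov chain estimators.

The insight that multilevel Monte Carlo \cite{Gil08} turns a randomized
discretization of underdamped Langevin dynamics (ULD) into a $d^{4/3}$ bound
belongs to \cite{GLL20}, and we keep it. Removing the bias by choosing the level
at random is due to McLeish \cite{McL11} and Rhee and Glynn \cite{RG15}; see
\cite{GR14} for stationary expectations. Chada, Leimkuhler, Paulin and Whalley
\cite{CLPW23} build unbiased estimators from ULD by letting finer levels start
earlier, as we do. They reach dimension dependence $d^{1/4}$ for Lipschitz
functions under an additional assumption on the Hessian.

Evaluating the gradient of ULD at a random time is the idea of Shen and Lee
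\cite{SL19}. The scheme we use is the one-gradient variant ALUM of Hu, Huang and
Huang \cite{HHH21}. It can also be viewed as the UBU splitting \cite{SZ21} with a
randomly placed kick. Our error coordinates come from \cite{DR20}, and
co-coercivity at a random evaluation point was used for Hamiltonian Monte Carlo in
\cite{BM22}. The passage to fourth moments is a standard martingale device (cf.\
\cite{Pin94}). To our knowledge the resulting bound, Lemma~\ref{l:uld}, is new. It
has no analogue of the term $d\kappa h^6/\mu$ that appears in the squared error of
the randomized midpoint method with step size $h$ \cite{SL19,YKD24}, and that
produces the $\kappa^{7/6}$ in \eqref{e:gll}.

Recent high-accuracy samplers give another route to \eqref{e:gll}. Chen, Chewi,
Rakhlin and Zhang \cite{CCRZ26} produce a sample with $\tO(d^{1/3}\kappa^{2/3})$
expected queries. Using their sampler in place of MALA in
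\cite[Appendix B]{GLL20} gives $\tO(d^{4/3}\kappa^{2/3}/\ep^2)$, which is better
than Theorem~\ref{t:main}. The dimension dependence of high-accuracy sampling has
since been lowered to $d^{1/5}$ \cite{CCLZ26}, and subpolynomially many queries
suffice at constant accuracy when $\kappa=2$ \cite{Ope26}. On this route the
difficulty lies in the sampler: \cite{CCRZ26} uses rejection sampling on path
space, unbiased estimators of Girsanov densities, and hypocoercive convergence in
R\'enyi divergence. Our contribution is a complete elementary proof, and we claim
no record in query complexity.

\section{Annealing for the Logarithm of the Normalizing Constant}\label{s:anneal}

For $\lambda\ge\mu$ define
\[
  f_\lambda(x)=f(x)+\frac{\lambda-\mu}{2}\norm{x}^2,\qquad
  \rho_\lambda\propto e^{-f_\lambda},\qquad
  F(\lambda)=\log\int_{\R^d}e^{-f_\lambda(x)}\ud x .
\]
The function $f_\lambda$ is $\lambda$-strongly convex and $(\lambda+L-\mu)$-smooth,
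so its condition number is at most $\kappa$. We want $F(\mu)=\log Z$. For large
$\lambda$ we have $F(\lambda)\approx\frac d2\log\frac{2\pi}{\lambda}$, and
differentiation under the integral gives
\begin{equation}\label{e:F}
  F'(\lambda)=-\tfrac12\,\E_{\rho_\lambda}\norm{x}^2,\qquad
  0\le F''(\lambda)=\tfrac14\Var_{\rho_\lambda}\bigl(\norm{x}^2\bigr)
  \le\frac{d}{\lambda^2}.
\end{equation}
The last inequality is from Lemma~\ref{l:moments}. Algorithm~\ref{a:anneal} forms a
Riemann sum for $-F'$ on a geometric grid with ratio $1+\delta$. Each grid point
contributes $\cO(\delta^2d)$ to the bias and to the variance, so one choice of
$\delta$ controls both. Below, $c\le 1/12$ is a small universal constant and $C$ is
a large one.

\begin{algorithm}[ht]
\caption{Annealing with one estimate per temperature}\label{a:anneal}
\begin{algorithmic}[1]
\STATE Let $\Lambda=\log(4d\kappa/\ep)$, $\delta=c\ep^2/(d\Lambda)$,
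$M=\lceil2\Lambda/\delta\rceil$ and $\lambda_i=\mu(1+\delta)^i$.
\STATE For $0\le i<M$, run Algorithm~\ref{a:ml} independently on $f_{\lambda_i}$ to
get $R_i$. Abort if the total cost exceeds $CMd^{1/3}\kappa\log 2d$.
\RETURN $\widehat Z=(2\pi/\lambda_M)^{d/2}
\exp\bigl(\frac\delta2\sum_{i=0}^{M-1}\lambda_iR_i\bigr)$.
\end{algorithmic}
\end{algorithm}

\section{Estimating the Second Moment using Multilevel ULD}\label{s:ml}

Theorem~\ref{t:moment} is invariant under scaling: if $R$ has the required
properties for $x\mapsto f(sx)$, then $s^2R$ has them for $f$. In this section and
in Appendix~\ref{s:pf-ml} we therefore assume
\[
  L=\frac1{10},\qquad \mu=\frac1{10\kappa}.
\]

\subsection{ULD with Random Kicks}

Let $(X_t,V_t)_{t\le0}$ be a stationary solution of
\begin{equation}\label{e:uld}
  \mathrm dX_t=V_t\ud t,\qquad
  \mathrm dV_t=-V_t\ud t-\nabla f(X_t)\ud t+\sqrt2\ud B_t ,
\end{equation}
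so that $(X_t,V_t)\sim\rho\otimes N(0,I_d)$ for all $t$ (Fact~\ref{f:stat}). This
process is used only in the analysis.

The \emph{kicked chain} $(x_t,v_t)$ with $n$ steps of size $h$ starts from $(0,0)$
at time $-nh$. Split $[-nh,0]$ into $n$ intervals of length $h$, and choose a
uniformly random time in each, independently of one another and of $(B,X,V)$. At
each chosen time, apply the kick
\[
  v\leftarrow v-h\nabla f(x).
\]
At all other times follow the force-free dynamics with the same Brownian motion,
\begin{equation}\label{e:free}
  \mathrm dx_t=v_t\ud t,\qquad \mathrm dv_t=-v_t\ud t+\sqrt2\ud B_t .
\end{equation}
The output is the final position $x_0$. It costs $n$ gradient queries.

\begin{lemma}[Error of the kicked chain]\label{l:uld}
For $0<h\le1/4$ and $n\ge1$,
\[
  \norm{x_0-X_0}_{L^4}^2=\cO\Bigl(\frac d\mu\bigl(h^3+e^{-\mu nh/3}\bigr)\Bigr).
\]
\end{lemma}

Two choices keep the proof short. First, we measure the quadrature error along the
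stationary trajectory, whose moments are known. No a priori estimate on the chain
is then needed. Second, we compare the two gradients at the instant of the kick.
If the positions then differ by $a$ and the gradients by $D$, the squared error
drops by $2h\ip aD$, and $\ip aD\ge\norm D^2/L$. This drop, together with the
friction, absorbs all other terms that contain $D$ with no loss in $\kappa$.

\subsection{Multilevel ULD with a Random Level}

For $j\ge0$, let $x^{(j)}$ be the output of the kicked chain with
\begin{equation}\label{e:levels}
  h_j=\frac{2^{-j}}{4d^{1/3}},\qquad
  n_j=\Bigl\lceil\frac{9}{\mu h_j}\log\frac1{h_j}\Bigr\rceil .
\end{equation}
All levels share one Brownian motion. From one level to the next, the squared
error bound shrinks by a factor of $8$ and the cost roughly doubles. Choosing level
$j$ with probability proportional to $4^{-j}$ therefore makes the series for the
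variance and for the cost both converge.

\begin{algorithm}[ht]
\caption{Unbiased estimate of $\E_\rho\norm{x}^2$ (after scaling to $L=1/10$)}
\label{a:ml}
\begin{algorithmic}[1]
\STATE Draw $J\in\{1,2,\dots\}$ with $\mathbb P(J=j)=p_j:=3\cdot4^{-j}$,
independently of everything else.
\STATE For $j\in\{0,J-1,J\}$, compute $Y_j=\norm{x^{(j)}}^2$ using a common
Brownian motion.
\RETURN $R=Y_0+(Y_J-Y_{J-1})/p_J$.
\end{algorithmic}
\end{algorithm}

Line 2 can be carried out exactly. Merge the starting times and kick times of the
(at most three) chains, together with the final time $0$. Across a gap of length
$t$, equation \eqref{e:free} moves every chain that has started by the same map
\[
  (x,v)\mapsto\bigl(x+(1-e^{-t})v+\beta_1-\beta_2,\ e^{-t}v+\beta_2\bigr),\qquad
  \begin{pmatrix}\beta_1\\ \beta_2\end{pmatrix}\sim
  N\left(0,\begin{pmatrix}2t&2(1-e^{-t})\\2(1-e^{-t})&1-e^{-2t}\end{pmatrix}
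  \otimes I_d\right).
\]
Here $\beta_1=\sqrt2\int_0^t\mathrm dB_s$ and
$\beta_2=\sqrt2\int_0^te^{s-t}\ud B_s$, with time measured from the start of the
gap, and different gaps are independent. Each query thus comes with $\cO(1)$
vector operations.

\section{Conclusion and Future Work}

The bound $\tO(d^{4/3}\kappa/\ep^2)$ is the product of $\tO(d/\ep^2)$ temperatures
and $\tO(d^{1/3}\kappa)$ expected queries per temperature. The first factor
essentially matches the lower bound $d^{1-o(1)}/\ep^{2-o(1)}$ of \cite{GLL20}. The
samplers cited in Section~\ref{s:related} show that the cost of a sample can be
pushed below $d^{1/3}$. It would be interesting to do this, or to obtain sublinear
dependence on $\kappa$, with a proof as short as that of Lemma~\ref{l:uld}.

\appendix

\section{Proof for the Annealing Algorithm}\label{s:pf-anneal}

\begin{proof}[Proof of Theorem~\ref{t:main}, given Theorem~\ref{t:moment}]
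Since $\delta\le1\le\Lambda$, we have $\log(1+\delta)\ge\delta/2$ and
$M\le3\Lambda/\delta$. Hence
\[
  \lambda_M\ge\mu e^{\Lambda}=4dL/\ep,\qquad M\delta^2d\le3c\ep^2 .
\]
We first ignore the abort rule. The bounds
$\frac\lambda2\norm x^2\le f_\lambda(x)\le\frac{\lambda+L}2\norm x^2$ give
\[
  \Bigl|F(\lambda_M)-\frac d2\log\frac{2\pi}{\lambda_M}\Bigr|
  \le\frac d2\log\Bigl(1+\frac L{\lambda_M}\Bigr)\le\frac\ep8 .
\]
Next, $\E R_i=-2F'(\lambda_i)$ and $\lambda_{i+1}-\lambda_i=\delta\lambda_i$. By
Taylor's theorem and \eqref{e:F},
\[
  \Bigl|F(\lambda_i)-F(\lambda_{i+1})-\frac\delta2\lambda_i\,\E R_i\Bigr|
  \le\frac{\delta^2d}{2}.
\]
Summing over $i$, and using independence for the variance, we get
\[
  \bigl|\E\log\widehat Z-\log Z\bigr|\le\frac\ep8+\frac{M\delta^2d}{2}\le\frac\ep4,
  \qquad
  \Var\log\widehat Z\le\frac{C_0M\delta^2d}{4}\le\frac{\ep^2}{256}
\]
for $c=\min\{\frac1{12},\frac1{192C_0}\}$. By Chebyshev's inequality,
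$|\log(\widehat Z/Z)|\le\ep/2$ with probability at least $15/16$. In that case
$\widehat Z/Z\in[1-\ep,1+\ep]$.

The expected total cost is $\cO(Md^{1/3}\kappa\log2d)$. By Markov's inequality, the
algorithm aborts with probability at most $1/8$ when $C$ is large enough. It
therefore succeeds with probability at least $13/16$. The cost bound follows from
$M=\cO(d\Lambda^2/\ep^2)$ and $\log 2d\le\Lambda$.
\end{proof}

\section{Proofs for Multilevel ULD}\label{s:pf-ml}

\subsection{Error of the kicked chain}\label{s:pf-uld}

\begin{proof}[Proof of Lemma~\ref{l:uld}]
Write $G_t=\nabla f(X_t)$, and measure the error by $\Delta_t=(b_t,w_t)\in\R^{2d}$,
where
\[
  b_t=(x_t+v_t)-(X_t+V_t),\qquad w_t=v_t-V_t,\qquad\text{so that}\quad
  x_t-X_t=b_t-w_t .
\]
The Brownian motion cancels between \eqref{e:uld} and \eqref{e:free}. Between
kicks, $\dot b_t=G_t$ and $\dot w_t=-w_t+G_t$. A kick subtracts $h\nabla f(x_t)$
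from both $b_t$ and $w_t$.

\medskip\noindent\textbf{One step.}
Fix a step and relabel its time interval as $[0,h]$, with the kick at time $\tau$.
Let $\Delta=(b,w)$ and $\Delta^+$ be the errors at its beginning and end. Put
\[
  a=x_\tau-X_\tau,\qquad D=\nabla f(x_\tau)-\nabla f(X_\tau),\qquad
  \bar\Delta=(b,e^{-h}w),\qquad \phi(s)=(G_s,e^{s-h}G_s).
\]
Solving the linear equations for $b_t$ and $w_t$ gives
\begin{align}
  a&=b-e^{-\tau}w+r, & r&:=\int_0^\tau(1-e^{s-\tau})G_s\ud s,\label{e:a}\\
  \Delta^+&=\bar\Delta-h\,(D,e^{\tau-h}D)+\xi, &
  \xi&:=\int_0^h\phi(s)\ud s-h\phi(\tau).\label{e:step}
\end{align}
Because $\dot G_s=\nabla^2f(X_s)V_s$, we have
$\norm{\phi'(s)}\le2L\norm{V_s}+\norm{G_s}$. So both $\norm r$ and $\norm\xi$ are at
most $h\int_0^h(\norm{V_s}+\norm{G_s})\ud s$. By stationarity and
Lemma~\ref{l:moments}, $\E\norm{V_s}^4\le3d^2$ and $\E\norm{G_s}^4\le3d^2/100$.
Thus $\norm{V_s}_{L^4}+\norm{G_s}_{L^4}\le2\sqrt d$, and
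\begin{equation}\label{e:size}
  \norm r_{L^4}^2\le\sigma,\qquad \norm\xi_{L^4}^2\le\sigma,\qquad
  \text{where }\sigma:=4dh^4 .
\end{equation}

\medskip\noindent\textbf{The pathwise inequality.}
With $q=1-\mu h/3$, we claim that
\begin{equation}\label{e:key}
  \norm{\Delta^+}^2\le q\norm\Delta^2+2\ip{\bar\Delta}{\xi}+2\norm\xi^2+\norm r^2 .
\end{equation}
Squaring \eqref{e:step}, and using $e^{-2h}\le1-h$ and $4h^2\le h$, we obtain
\[
  \norm{\Delta^+}^2\le\norm\Delta^2+2\ip{\bar\Delta}{\xi}+2\norm\xi^2+hA,\qquad
  A:=-\norm w^2-2\ip{b+e^{\tau-2h}w}{D}+\norm D^2 .
\]
By \eqref{e:a}, the vector $b+e^{\tau-2h}w$ is within $2\norm w+\norm r$ of $a$.
Also $D=Ha$, where $H$ is the average of $\nabla^2f$ over the segment from $X_\tau$
to $x_\tau$. Since $\mu I\preceq H\preceq I/10$, we have both
$\ip aD\ge10\norm D^2$ and $\ip aD\ge\mu\norm a^2$. Therefore
\begin{align*}
  A&\le-\norm w^2-2\ip aD+4\norm w\norm D+2\norm r\norm D+\norm D^2\\
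   &\le-\tfrac12\norm w^2-2\ip aD+10\norm D^2+\norm r^2\\
   &\le-\tfrac12\norm w^2-\mu\norm a^2+\norm r^2\\
   &\le-\tfrac\mu3\norm\Delta^2+2\norm r^2 .
\end{align*}
The second line uses $4\norm w\norm D\le\frac12\norm w^2+8\norm D^2$ and
$2\norm r\norm D\le\norm r^2+\norm D^2$. The last line uses $\mu\le1/10$ and
$\norm\Delta^2\le3\norm a^2+4\norm w^2+3\norm r^2$, which follows from \eqref{e:a}.
As $2h\le1$, this proves \eqref{e:key}.

\medskip\noindent\textbf{Iteration.}
Let $u=\norm\Delta_{L^4}^2$ and $u^+=\norm{\Delta^+}_{L^4}^2$. At the first step
$\Delta=-(X+V,V)$ with $(X,V)$ stationary, so $u=\cO(d/\mu)$ by
Lemma~\ref{l:moments}. We may thus assume inductively that $u$ is finite.

Condition on the whole path of $(B,X,V)$ and on the earlier kick times. Then
$\Delta$ and $\phi$ are fixed and $\tau$ is uniform on $[0,h]$, so $\xi$ has mean
zero. Hence the first two terms on the right of \eqref{e:key} are orthogonal in
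$L^2$. Moreover $\E\ip{\bar\Delta}{\xi}^2\le u\sigma$, by Cauchy--Schwarz and
\eqref{e:size}. Taking $L^2$ norms in \eqref{e:key}, and using $q\ge2/3$, we get
\[
  u^+\le\sqrt{q^2u^2+4u\sigma}+3\sigma\le qu+\frac{2\sigma}{q}+3\sigma
  \le qu+6\sigma .
\]
After $n$ steps the squared $L^4$ norm of the error is therefore at most
\[
  q^n\,\cO\Bigl(\frac d\mu\Bigr)+\frac{6\sigma}{1-q}
  \le e^{-\mu nh/3}\,\cO\Bigl(\frac d\mu\Bigr)+\frac{72\,dh^3}{\mu}.
\]
The lemma follows since $\norm{x_t-X_t}^2\le2\norm{\Delta_t}^2$.
\end{proof}

\subsection{The unbiased estimate}

\begin{proof}[Proof of Theorem~\ref{t:moment}]
For the analysis, define all levels on the same probability space, independently
of $J$. Let $Y=\norm{X_0}^2$ and $e_j=x^{(j)}-X_0$. The choice \eqref{e:levels}
gives $e^{-\mu n_jh_j/3}\le h_j^3\le8^{-j}/d$, so
$\norm{e_j}_{L^4}^2=\cO(8^{-j}/\mu)$ by Lemma~\ref{l:uld}. Since
$|Y_j-Y|\le\norm{e_j}(2\norm{X_0}+\norm{e_j})$, Cauchy--Schwarz and
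Lemma~\ref{l:moments} give
\begin{equation}\label{e:Y}
  \E(Y_j-Y)^2\le\norm{e_j}_{L^4}^2\bigl(2\norm{X_0}_{L^4}+\norm{e_j}_{L^4}\bigr)^2
  =\cO\bigl(8^{-j}d/\mu^2\bigr).
\end{equation}
The correction $K=(Y_J-Y_{J-1})/p_J$ therefore satisfies
\[
  \E K^2=\sum_{j\ge1}\frac{\E(Y_j-Y_{j-1})^2}{p_j}
  =\cO\Bigl(\frac d{\mu^2}\sum_{j\ge1}2^{-j}\Bigr),\qquad
  \E K=\sum_{j\ge1}\E(Y_j-Y_{j-1})=\E Y-\E Y_0 .
\]
So $\E R=\E Y=\E_\rho\norm x^2$. In the decomposition $R=Y+(Y_0-Y)+K$, the three
terms have variance $\cO(d/\mu^2)$ by Lemma~\ref{l:moments}, by \eqref{e:Y} and by
the last display, respectively. Hence $\Var R=\cO(d/\mu^2)$.

The number of queries is at most $n_0+n_{J-1}+n_J\le3n_J$, and
\[
  \E\,n_J=\cO\Bigl(d^{1/3}\kappa\sum_{j\ge1}4^{-j}\,2^j\,(j+\log2d)\Bigr)
  =\cO\bigl(d^{1/3}\kappa\log2d\bigr).\qedhere
\]
\end{proof}

\begin{remark}\label{r:lip}
For an $L_g$-Lipschitz function $g$, take $Y_j=g(x^{(j)})$ and $Y=g(X_0)$ instead.
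Then $\E(Y_j-Y)^2=\cO(8^{-j}L_g^2/\mu)$ by Lemma~\ref{l:uld}, and
$\Var Y\le L_g^2/\mu$ by Fact~\ref{f:poincare}. The same proof gives an unbiased
estimate of $\E_\rho g$ with variance $\cO(L_g^2/\mu)$. For
$\ep<L_g/\sqrt\mu$, the average of $\cO(L_g^2/(\mu\ep^2))$ independent copies, with
an abort rule as before, has error at most $\ep$ with probability at least $3/4$.
It uses $\tO\bigl(L_g^2d^{1/3}\kappa/(\mu\ep^2)\bigr)$ queries, which meets both
bounds of \cite[Theorem 1.2]{GLL20}.
\end{remark}

\section{Standard Facts and Moment Bounds}\label{s:tools}

Throughout, $f$ satisfies the standing assumptions and $\rho\propto e^{-f}$.

\begin{fact}[{Poincar\'e inequality, \cite[Section 4.8]{BGL14}}]\label{f:poincare}
For every locally Lipschitz $g\in L^2(\rho)$, we have
$\Var_\rho g\le\frac1\mu\E_\rho\norm{\nabla g}^2$.
\end{fact}

\begin{fact}[{Stationary law of ULD, \cite[Chapter 6]{Pav14}}]\label{f:stat}
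The distribution $\rho\otimes N(0,I_d)$ is invariant for \eqref{e:uld}. In
particular, \eqref{e:uld} has a stationary solution on $(-\infty,0]$ with this
marginal.
\end{fact}

\begin{lemma}[Moments]\label{l:moments}
If $X\sim\rho$, then
\[
  \E\norm X^2\le\frac d\mu,\qquad
  \E\norm X^4\le\frac{3d^2}{\mu^2},\qquad
  \E\norm{\nabla f(X)}^4\le3L^2d^2,\qquad
  \Var\bigl(\norm X^2\bigr)\le\frac{4d}{\mu^2}.
\]
\end{lemma}

\begin{proof}
Integration by parts gives
$\E_\rho\ip{\psi}{\nabla f}=\E_\rho\operatorname{div}\psi$ for every $C^1$ vector
field $\psi$ that, with its derivative, grows at most polynomially. For
$p\in\{0,2\}$, take $\psi=\norm x^px$ and $\psi=\norm{\nabla f}^p\nabla f$. Since
$\ip x{\nabla f(x)}\ge\mu\norm x^2$ and $\nabla^2f\preceq LI$, we get
\[
  \mu\,\E\norm X^{p+2}\le(d+p)\,\E\norm X^p,\qquad
  \E\norm{\nabla f(X)}^{p+2}\le L(d+p)\,\E\norm{\nabla f(X)}^p .
\]
With $d(d+2)\le3d^2$, this proves the first three bounds. The fourth is
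Fact~\ref{f:poincare} for $g(x)=\norm x^2$, combined with the first.
\end{proof}

\end{document}
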